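\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the free boundary maximum principle]{A short proof of the maximum principle for free boundary minimal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C42 (primary) 49Q20 (secondary)}

\begin{abstract}
We give a short proof of the boundary maximum principle of Li and Zhou for stationary varifolds with free boundary, in every dimension and codimension. It uses one explicit gradient vector field and no foliations.
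\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Let $N^*$ be a smooth Riemannian manifold of dimension $n+1$ with non-empty boundary. We write $\langle\cdot,\cdot\rangle$ for its metric, $\nabla$ for its connection and $\nu_{\partial N^*}$ for the inward unit normal of $\partial N^*$. Fix a compact domain $N\subset N^*$ and let $S$ be its topological boundary in $N^*$. We assume that $S$ is a smooth hypersurface which is \emph{properly embedded}, so that $\partial S=S\cap\partial N^*$. Let $\nu_S$ be the unit normal of $S$ on the side of $N$, and let $\kappa_1\le\dots\le\kappa_n$ be the eigenvalues of the shape operator $A^S(v)=-\nabla_v\nu_S$. For $1\le m\le n$, one calls $S$ \emph{strongly $m$-convex} at a point if $\kappa_1+\dots+\kappa_m>0$ there.

An $m$-dimensional varifold $V$ is a Radon measure on the space of pairs $(q,P)$, where $q\in N^*$ and $P\subset T_qN^*$ is an $m$-plane. Its projection to $N^*$ is denoted by $\mu_V$, and the support of $V$ means that of $\mu_V$. The first variation of $V$ along a compactly supported $C^1$ vector field $X$ is \cite[39.2]{Simon}
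\begin{equation}
\label{E:variation}
\delta V(X)=\int \Div_PX(q)\,dV(q,P),\qquad \Div_PX=\sum_{i=1}^m\langle\nabla_{v_i}X,v_i\rangle,
\end{equation}
where $v_1,\dots,v_m$ is any orthonormal basis of $P$. Let $\mathfrak X(N^*)$ be the space of those compactly supported $C^1$ vector fields which are tangent to $\partial N^*$ along $\partial N^*$.

\begin{definition}
We call $V$ \emph{stationary with free boundary} when $\delta V$ vanishes on $\mathfrak X(N^*)$.
\end{definition}

This note gives a short proof of the following theorem of Li and Zhou \cite[Theorem 1.2]{LZ}.

\begin{theorem}[Boundary maximum principle]
\label{T:main}
Assume that $S$ meets $\partial N^*$ orthogonally and is strongly $m$-convex at $p\in\partial S$. If an $m$-dimensional varifold $V$ is supported in $N$ and stationary with free boundary, then its support does not contain $p$. In fact, the support misses a neighborhood of $p$ which does not depend on $V$.
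\end{theorem}

At interior points of $S$, the corresponding result is due to Jorge and Tomi \cite{JT} for smooth submanifolds and to White \cite{White10} for varifolds. Li and Zhou needed the boundary case for their free boundary min-max theory \cite{LZminmax}. Their proof first builds a free boundary hypersurface touching $N$ from outside, and then a pair of mutually orthogonal foliations. The test field is a multiple of the unit normal to the first foliation. Its derivative is computed in an adapted frame, and the trace on a tilted plane is bounded by maximizing over the angle of tilt. The later boundary principles of C.~Li \cite{ChaoLi} for polyhedra and of Zhang \cite{Zhang} for other contact angles also use the unit normal of a foliation.

Our proof dispenses with the auxiliary hypersurface, the foliations, the frame and the angle estimate. Write $N$ as $\{x_{n+1}\ge f(x_1,\dots,x_n)\}$ in Fermi coordinates for $\partial N^*$. The test field is simply
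\[
X=(\ep-u)_+^2\,\nabla u,\qquad u=x_{n+1}-f(x_1,\dots,x_n)+|x|^4,
\]
where $t_+=\max\{t,0\}$. Two observations make this work. First, $u$ already satisfies the Neumann condition, so $X$ is tangent to $\partial N^*$. This condition is linear in $u$, which is why the localizing term $|x|^4$ can just be added on. Second, as $\ep\to0$ the derivative of the cutoff dominates on planes that stay away from $T_pS$. By compactness, the Hessian of $u$ is therefore needed only at the single point $p$ and only on $T_pS$, where it equals $-A^S$.

Several ingredients come from earlier work. Testing with a cutoff of a function times its gradient, and localizing by a quartic perturbation, are taken from White \cite[Theorem 2]{White10}, where the function is a distance function. More general functions are used in the interior setting in \cite{White16,GLMM}. The Neumann condition for $x_{n+1}-f$ restates the fact that vertical translates of the graph remain orthogonal to $\partial N^*$, which is the opening step in the proof of \cite[Lemma 2.1]{LZ}. Bao and Haslhofer \cite{BH} test free boundary Brakke flows of codimension one with a truncated power of a modified distance function, which they construct by flowing along a tangential field. Our compactness step is the usual penalization argument, as in Finsler's lemma on quadratic forms. None of these results is assumed below, and \eqref{E:variation} is the only fact about varifolds that we use.

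Section \ref{S:barrier} records the properties of $u$, and Section \ref{S:proof} deduces Theorem \ref{T:main}.

\section{A Barrier Function}
\label{S:barrier}

Let $S$ meet $\partial N^*$ orthogonally and let $p\in\partial S$. Since $\nu_S(p)$ is tangent to $\partial N^*$, there are coordinates $(x_2,\dots,x_{n+1})$ on $\partial N^*$, centered at $p$ and orthonormal at $p$, with $\partial_{n+1}=\nu_S$ at $p$. Extend them to be constant along the geodesics normal to $\partial N^*$, and let $x_1\ge0$ be arclength along these geodesics. In these Fermi coordinates,
\[
\partial_1=\nu_{\partial N^*}\quad\text{on }\partial N^*=\{x_1=0\}.
\]
Put $|x|^2=x_1^2+\dots+x_{n+1}^2$. As $T_pS$ is spanned by $\partial_1,\dots,\partial_n$, in a small half-ball $B=\{|x|<r,\ x_1\ge0\}$ we have
\[
S=\{w=0\},\qquad N=\{w\ge0\},\qquad w:=x_{n+1}-f(x_1,\dots,x_n),
\]
for a smooth function $f$ with $f(0)=0$ and $df(0)=0$.

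\begin{lemma}
\label{L:barrier}
For $r$ small, the function $u:=w+|x|^4$ on $B$ satisfies:
\begin{itemize}
\item[(i)] $u(p)=0$, and $u\ge|x|^4$ on $N\cap B$;
\item[(ii)] $\langle\nabla u,\nu_{\partial N^*}\rangle=0$ on $\partial N^*\cap B$;
\item[(iii)] $\nabla u(p)=\nu_S(p)$, and $\nabla^2u(v,v)=-\langle A^S(v),v\rangle$ for all $v\in T_pS$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $w(p)=0$ and $w\ge0$ on $N$.

By orthogonality, $\partial_1$ is tangent to the graph $S$ along $\partial S$. Hence $\partial_1f(0,x_2,\dots,x_n)=0$ for all small $(x_2,\dots,x_n)$. It follows that $\partial_1u=-\partial_1f+4|x|^2x_1$ vanishes on $\{x_1=0\}$, which is (ii).

The first and second derivatives of $|x|^4$ vanish at $p$, so it suffices to check (iii) for $w$. Along $S$ we have $\nabla w=|\nabla w|\,\nu_S$, and $|\nabla w|(p)=1$. Thus $\nabla w(p)=\nu_S(p)$, and $\langle\nabla_v\nabla w,v\rangle=\langle\nabla_v\nu_S,v\rangle$ for $v\in T_pS$.
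\end{proof}

\section{Proof of Theorem \ref{T:main}}
\label{S:proof}

Take $u$ and $B$ from Lemma \ref{L:barrier}, and fix $\eta$ with $0<\eta<\kappa_1(p)+\dots+\kappa_m(p)$. For an $m$-plane $P$, let $\nabla^Pu$ be the orthogonal projection of $\nabla u$ to $P$, and let $\tr_P$ denote the trace over $P$.

\begin{lemma}
\label{L:trace}
For all sufficiently small $\ep>0$,
\[
\tr_P\nabla^2u-\frac2\ep\,|\nabla^Pu|^2<-\eta
\]
for every $q\in B$ with $|x(q)|^4\le\ep$ and every $m$-plane $P\subset T_qN^*$.
\end{lemma}

\begin{proof}
Otherwise there are $\ep_k\to0$, points $q_k\to p$ and $m$-planes $P_k\subset T_{q_k}N^*$ with
\begin{equation}
\label{E:bad}
\eta+\tr_{P_k}\nabla^2u\ \ge\ \frac2{\ep_k}\,|\nabla^{P_k}u|^2\ \ge\ 0.
\end{equation}
A subsequence of $P_k$ converges to an $m$-plane $P\subset T_pN^*$. The left side of \eqref{E:bad} is bounded, so $\nabla^Pu=0$. By Lemma \ref{L:barrier}(iii), this means that $P\subset T_pS$, and then\footnote{If $e_1,\dots,e_n$ are orthonormal principal directions and $t_i$ is the squared length of the projection of $e_i$ to $P$, then $0\le t_i\le1$ and $\sum t_i=m$. Hence $\tr_PA^S=\sum t_i\kappa_i\ge\kappa_1+\dots+\kappa_m$.}
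\[
\eta+\tr_P\nabla^2u=\eta-\tr_PA^S\le\eta-(\kappa_1+\dots+\kappa_m)<0.
\]
This contradicts \eqref{E:bad} in the limit.
\end{proof}

Fix $\ep<(r/2)^4$ as in Lemma \ref{L:trace}, and define on $B$
\[
\rho:=(\ep-u)_+,\qquad X:=\rho^2\,\nabla u.
\]
The field $X$ is $C^1$, and it is tangent to $\partial N^*$ by Lemma \ref{L:barrier}(ii). At a point of $N\cap B$ where $\rho>0$, Lemma \ref{L:barrier}(i) gives $|x|^4<\ep$ and $\rho\le\ep$. So, for every $m$-plane $P$ at that point,
\begin{equation}
\label{E:div}
\begin{split}
\Div_PX&=\rho^2\tr_P\nabla^2u-2\rho\,|\nabla^Pu|^2\\
&\le\rho^2\Big(\tr_P\nabla^2u-\frac2\ep\,|\nabla^Pu|^2\Big)\le-\eta\rho^2.
\end{split}
\end{equation}
Where $\rho=0$ every term vanishes, so \eqref{E:div} holds throughout $N\cap B$.

To obtain compact support, choose a smooth function $\chi$, compactly supported in $B$, with $\chi=1$ on $\{|x|<r/2\}$. Extended by zero, $\chi X$ belongs to $\mathfrak X(N^*)$. It agrees with $X$ on the open set $\{|x|<r/2\}\cup\{u>\ep\}$, which contains $N\cap B$ by Lemma \ref{L:barrier}(i). Since $V$ is supported in $N$ and stationary with free boundary, \eqref{E:variation} and \eqref{E:div} give
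\begin{equation}
\label{E:final}
0=\delta V(\chi X)\le-\eta\int_B\rho^2\,d\mu_V.
\end{equation}
Therefore $\mu_V(\{u<\ep\})=0$. The set $\{u<\ep\}$ is an open neighborhood of $p$ in $N^*$, chosen without reference to $V$. Theorem \ref{T:main} is proved. \qed

\begin{remark}
Only two continuous derivatives of $f$ were used, so the proof is valid when $S$ is merely $C^2$.
\end{remark}

\begin{remark}
The same field gives the extensions mentioned in the introduction of \cite{LZ}, to varifolds that minimize area to first order or have bounded mean curvature. Let $0\le h<\kappa_1(p)+\dots+\kappa_m(p)$. In place of stationarity, assume only that
\[
\delta V(Y)+h\int|Y|\,d\mu_V\ge0
\]
for all $Y\in\mathfrak X(N^*)$ with $\langle Y,\nu_S\rangle\ge0$ on $S$. Choose $\eta>h$ above. Since $\nabla u(p)=\nu_S(p)$, for small $\ep$ we have $h|\nabla u|<\eta$ on $\{|x|^4\le\ep\}$ and $\langle\nabla u,\nu_S\rangle>0$ on the part of $S$ in this set. Then $Y=\chi X$ is admissible, and the inequality in \eqref{E:final} yields $\int_B\rho^2(h|\nabla u|-\eta)\,d\mu_V\ge0$. Again $\mu_V(\{u<\ep\})=0$.
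\end{remark}

\end{document}
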